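# A direct proof that multiplier ideals reduce to test ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Hara–Yoshida theorem that, in a normal $\mathbb Q$-Gorenstein ring, the multiplier ideal of $\mathfrak a^t$ reduces modulo $p\gg0$ to the test ideal $\tau(\mathfrak a^t)$. For one inclusion, we write down local preimages of a differential form under the Frobenius trace and glue them. Serre's theorem is the only vanishing theorem needed. For the other inclusion, we construct one tight closure relation in a finitely generated module whose annihilator lies in the multiplier ideal.

## 1. Introduction

### The theorem

Let $R$ be a Noetherian ring of characteristic $p>0$. We write $q=p^e$, and $F^e_*R$ for $R$ viewed as an $R$-module through $y\mapsto y^q$. Let $\mathfrak a$ be an ideal and $t\ge0$. An element $z$ of an $R$-module $M$ lies in the tight closure $0^{*\mathfrak a^t}_M$ if there is $b\in R$, in no minimal prime, such that
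$$
ba\otimes z=0\ \text{ in }F^e_*R\otimes_RM\qquad\text{for all }q\gg0\text{ and all }a\in\mathfrak a^{\lceil tq\rceil}. \tag{1}
$$
Following [HY], put $\tau(\mathfrak a^t)=\bigcap_M\operatorname{Ann}0^{*\mathfrak a^t}_M$, where $M$ runs over the finitely generated modules. Intersecting over all modules gives the big test ideal $\tau_{\rm b}(\mathfrak a^t)\subseteq\tau(\mathfrak a^t)$.

**Theorem 1** (Hara–Yoshida). *Let $R$ be a normal $\mathbb Q$-Gorenstein local ring essentially of finite type over a field $k$ of characteristic zero. Let $\mathfrak a\neq0$ be an ideal and $t\ge0$ a real number. Let $f\colon X\to Y=\operatorname{Spec}R$ be a log resolution with $\mathfrak a\mathcal O_X=\mathcal O_X(-Z)$. Then, after reduction to characteristic $p\gg0$,*
$$
\tau(\mathfrak a^t)=\tau_{\rm b}(\mathfrak a^t)=H^0\bigl(X,\mathcal O_X(\lceil K_X-f^*K_Y-tZ\rceil)\bigr).
$$

As usual, the data are spread out over a sufficiently large finitely generated $\mathbb Z$-algebra $A\subset k$. The assertion concerns the fibres over all closed points of a dense open subset of $\operatorname{Spec}A$. The case $t=1$ is the main theorem of [HY], Theorem 3.4. The case of rational $t$ is [HY, Theorem 6.8].

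### Earlier proofs

The case $\mathfrak a=R$ is due to Hara [Ha2] and Smith [Sm2], building on [Sm1], [Ha1] and [MeS]. Takagi [Ta1] treated divisor pairs and avoided canonical covers. For smooth $Y$ there is a streamlined account in [BHMM, §4]; see also [MZ, Proposition 4.8]. The simplest proof of the full theorem known to me has three parts.

* **Surjectivity of the Frobenius trace** on global sections ([Ha1]; see also [MeS]). Hara establishes a logarithmic Cartier isomorphism twisted by $\mathbb Q$-divisors, in all degrees. He then runs through the exact sequences of closed and exact forms. This needs Serre vanishing and an Akizuki–Nakano type vanishing theorem for $\mathbb Q$-divisors. The latter is derived from the decomposition theorem of Deligne and Illusie [DI].
* **Passage to tight closure**, using the existence of test elements.
* **The reverse inclusion.** This is easy for $\tau_{\rm b}$; see [MuS, §3]. For $\tau$ it needs the further theorem that $\tau=\tau_{\rm b}$ in $\mathbb Q$-Gorenstein rings ([AM], [HY, Theorem 1.13], [Ta2]). That theorem is proved with local cohomology, specially chosen parameters, colon capturing and test elements.

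### What is new

The theorem is known, and the contribution is the proof. Each of the three parts is replaced by a direct construction.

1. In §2 we construct the required preimage under the trace. The construction is the Čech cocycle of Deligne and Illusie ([DI]; see [EV] for logarithmic versions). Combining their work with Serre vanishing goes back to Raynaud (see [DI]), and in this context to [Ha1] and [MeS]. Our observation is that the top-degree cocycle alone suffices: no map of complexes has to be shown to be a quasi-isomorphism. This removes the twisted logarithmic Cartier isomorphism, the decomposition theorem and Akizuki–Nakano vanishing.
2. In §3 one explicit map turns this preimage into the inclusion "$\supseteq$". We need no theory of test elements, no Briançon–Skoda theorem and no canonical cover.
3. In §4 we obtain "$\subseteq$" from a single element of a finitely generated module. The equality $\tau=\tau_{\rm b}$ in Theorem 1 is thus a consequence of the proof, and no local cohomology or colon capturing is used.

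We use no lemma of [HY] or [Ha1] and no theorem of [DI]. The outside inputs are standard, and the earlier proofs use them too. They are resolution of singularities, spreading out, Serre's vanishing and finiteness theorems, Grothendieck duality, and the following two facts.

**The trace.** Let $K$ be the function field of an $n$-dimensional variety over a perfect field of characteristic $p$. The Frobenius trace, or Cartier operator on top forms, is an additive map $C\colon\Omega^n_K\to\Omega^n_K$ satisfying
$$
C(g^p\theta)=g\,C(\theta),\qquad C(d\gamma)=0,\qquad C(\operatorname{dlog}x)=\operatorname{dlog}x. \tag{2}
$$
Here $\operatorname{dlog}x=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}$ for any $x_1,\dots,x_n\in K^\times$. The map $C$ preserves regularity at every smooth point of every model of $K$. See [BK, §1.3].

**Regular rings split.** If $S$ is an $F$-finite regular domain and $0\neq b\in S$, then some $S$-linear map $F^e_*S\to S$ sends $b$ to $1$ [HH, Theorem 3.1].

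## 2. Constructing preimages under the trace

Let $X$ be a smooth $n$-dimensional variety over a perfect field $\kappa$ of characteristic $p$, with function field $K$. Let $E$ be a reduced simple normal crossing divisor. For a $\mathbb Q$-divisor $D$ supported on $E$, put
$$
\Omega^j_D=\Omega^j_X(\log E)(-\lceil D\rceil).
$$
Locally a section is a monomial in the equations of $E$ times a logarithmic form. Hence $d\,\Omega^j_D\subseteq\Omega^{j+1}_D$.

We say that $(X,E)$ *lifts* if it is the reduction of a smooth $W_2(\kappa)$-scheme $\tilde X$ with a relative simple normal crossing divisor $\tilde E$.

**Proposition 2.** *Suppose that $p>n$, that $(X,E)$ lifts, and that $H^i(X,\Omega^{n-i}_{pD})=0$ for all $i>0$. Then every $\theta\in H^0(X,\Omega^n_D)$ equals $C(\theta')$ for some $\theta'\in H^0(X,\Omega^n_{pD})$.*

Locally $\theta=g\operatorname{dlog}x$ has the obvious preimage $g^p\operatorname{dlog}x$. We show that these preimages glue after correction by exact forms, which $C$ kills.

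*Proof.* **Step 1: local Frobenius lifts.** Cover $\tilde X$ by finitely many affine open sets $\tilde U_\alpha$ with étale coordinates $x_{\alpha1},\dots,x_{\alpha n}$. Choose them so that each component of $\tilde E$ meeting $\tilde U_\alpha$ is cut out by one coordinate, and the other coordinates are units. (To arrange the last condition, add $1$ to the other coordinates where necessary and shrink.)

By étaleness, the Frobenius of $U_\alpha$ has a unique lift $\Phi_\alpha$ that extends the Frobenius of $W_2(\kappa)$ and sends each $x_{\alpha j}$ to $x_{\alpha j}^p$. All the $\Phi_\alpha$ act on the local ring $\tilde K$ of $\tilde X$ at its generic point. By flatness, division by $p$ identifies $p\tilde K$ with $K$, and likewise for forms. Define $\lambda_\alpha\colon\tilde K^\times\to K$ by
$$
\Phi_\alpha(y)=y^p\bigl(1+p\lambda_\alpha(y)\bigr).
$$
The map $\lambda_\alpha$ turns products into sums and kills each $x_{\alpha j}$. It sends a unit on an open subset of $\tilde U_\alpha$ to a function regular on that subset. On $\tilde U_\alpha\cap\tilde U_\beta$, each $x_{\alpha j}$ is a unit, or a unit times some $x_{\beta j'}$. Therefore
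$$
\lambda_\beta(x_{\alpha j})\ \text{ is regular on }U_\alpha\cap U_\beta. \tag{3}
$$

**Step 2: a cocycle of rational forms.** Order the indices and consider the Čech–de Rham complex of rational forms
$$
\mathcal T=\bigoplus_{i,j}\mathcal T^{i,j},\qquad \mathcal T^{i,j}=\prod_{\alpha_0<\dots<\alpha_i}\Omega^j_K,\qquad \partial=\check\delta+(-1)^id .
$$
It is a differential graded $K^p$-algebra under the usual product: for $\xi\in\mathcal T^{i,j}$ and $\xi'\in\mathcal T^{i',j'}$,
$$
(\xi\xi')_{\alpha_0\dots\alpha_{i+i'}}=(-1)^{ji'}\,\xi_{\alpha_0\dots\alpha_i}\wedge\xi'_{\alpha_i\dots\alpha_{i+i'}}.
$$
For $y\in\tilde K$, define $s(y)\in\mathcal T^{0,1}\oplus\mathcal T^{1,0}$ by
$$
s(y)_\alpha=\frac{d\Phi_\alpha(y)}p,\qquad s(y)_{\alpha\beta}=\frac{\Phi_\beta(y)-\Phi_\alpha(y)}p .
$$
These formulas show that $\partial s(y)=0$, that $s$ is additive, and that $s(yy')=y^ps(y')+y'^ps(y)$. By additivity $s$ kills $p\tilde K$. So $s$ is a derivation of $K$ with values in the cocycles of degree $1$, on which $K$ acts through $p$-th powers.

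It therefore induces an additive map $\sigma$ from $\Omega^1_K$ to these cocycles, with $\sigma(g\,dy)=g^ps(y)$. For $y\in\tilde K^\times$ we get
$$
\sigma\Bigl(\frac{dy}y\Bigr)_\alpha=\frac{dy}y+d\lambda_\alpha(y),\qquad
\sigma\Bigl(\frac{dy}y\Bigr)_{\alpha\beta}=\lambda_\beta(y)-\lambda_\alpha(y). \tag{4}
$$
Since $p>n$, we can define $\sigma$ on $\Omega^n_K$ by
$$
\sigma(\xi_1\wedge\dots\wedge\xi_n)=\frac1{n!}\sum_{\pi\in S_n}\operatorname{sgn}(\pi)\,\sigma(\xi_{\pi(1)})\cdots\sigma(\xi_{\pi(n)}).
$$
This is well defined because the right side is alternating and is $p$-linear in each $\xi_j$. Products of cocycles are cocycles, so $\sigma(\theta)$ is a cocycle of total degree $n$.

**Step 3: its poles.** Fix $I=(\alpha_0<\dots<\alpha_i)$, and put $U_I=U_{\alpha_0}\cap\dots\cap U_{\alpha_i}$ and $x_j=x_{\alpha_0j}$. Write $\theta=g\operatorname{dlog}x$. Then $\operatorname{div}g\ge D$ on $U_I$, and
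$$
\sigma(\theta)_I=g^p\,\sigma(\operatorname{dlog}x)_I .
$$
By (4), $\sigma(\operatorname{dlog}x)_I$ is an $\mathbb F_p$-linear combination of products of the forms $dx_j/x_j$, $d\lambda_\beta(x_j)$ and $\lambda_\beta(x_j)$, with $\beta\in I$. By (3), it is a logarithmic form on $U_I$. Hence $\sigma(\theta)_I\in\Omega^{n-i}_{pD}(U_I)$. In other words, $\sigma(\theta)$ lies in the Čech complex of $\Omega^\bullet_{pD}$, which is a subcomplex of $\mathcal T$.

When $i=0$, the equalities $\lambda_{\alpha_0}(x_j)=0$ give $\sigma(\theta)_{\alpha_0}=g^p\operatorname{dlog}x$. So by (2),
$$
C(\sigma(\theta)_\alpha)=\theta\quad\text{for every }\alpha. \tag{5}
$$

**Step 4: gluing.** Take any cocycle of total degree $n$ in the Čech complex of $\Omega^\bullet_{pD}$. Let $i$ be the largest Čech degree in which it has a nonzero component. That component is a Čech cocycle for $\Omega^{n-i}_{pD}$. If $i>0$, it equals $\check\delta\gamma$ for some $\gamma$, by the vanishing hypothesis. Subtracting $\partial\gamma$ then lowers $i$.

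Applying this repeatedly to $\sigma(\theta)$, we reach a cocycle concentrated in Čech degree $0$. This is a global section $\theta'$ of $\Omega^n_{pD}$. On $U_\alpha$ it differs from $\sigma(\theta)_\alpha$ by an exact form. So $C(\theta')=\theta$ by (2) and (5). ∎

## 3. The multiplier ideal kills tight closure

We use the following setting, which makes sense over any perfect field.

**(H1)** $R$ is an $n$-dimensional normal domain of finite type over the field, with fraction field $K$, and $Y=\operatorname{Spec}R$. We are given a nonzero $\eta\in\Omega^n_K$, a nonzero $h\in R$ and an integer $r\geq1$ with $\operatorname{div}_Yh=r\operatorname{div}_Y\eta$. The morphism $f\colon X\to Y$ is projective and birational, $X$ is smooth, and $\mathfrak a\mathcal O_X=\mathcal O_X(-Z)$ is invertible.

Take $K_Y=\operatorname{div}_Y\eta$ and $K_X=\operatorname{div}_X\eta$, so that $f^*K_Y=\frac1r\operatorname{div}_Xh\ge0$. Put
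$$
\Delta=f^*K_Y+tZ,\qquad J=H^0\bigl(X,\mathcal O_X(K_X-\lfloor\Delta\rfloor)\bigr)\subseteq R .
$$
Thus $J$ is the right side of the formula in Theorem 1. In this section we need two more hypotheses.

**(H2)** There is a nonzero $c\in R$ with $R_c$ regular. There is a reduced simple normal crossing divisor $E$ containing the supports of $Z$, $K_X$, $\operatorname{div}_Xh$ and $\operatorname{div}_Xc$. There are $\varepsilon>0$ and a $\mathbb Q$-divisor $D$ supported on $E$ with
$$
D\ge\Delta+\varepsilon E,\qquad\lceil D\rceil=\lfloor\Delta\rfloor+E .
$$

**(H3)** The characteristic is $p>n$, the pair $(X,E)$ lifts, and $H^i(X,\Omega^{n-i}_{qD})=0$ for all $i>0$ and all $q=p^e\ge p$.

**Proposition 3.** *Assume (H1)–(H3). Then $JR'\subseteq\tau_{\rm b}((\mathfrak aR')^t)$ for every localization $R'$ of $R$.*

*Proof.* Let $0\ne u\in J$. Let $z$ be an element of an $R'$-module satisfying (1). After clearing denominators, we may assume $b\in R$. We must show that $uz=0$.

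We first fix two constants. Since $R_c$ is regular, some linear map $F^{e'}_*R_c\to R_c$ sends $b$ to $1$. Clearing denominators gives an integer $N\geq 0$ and an $R$-linear map
$$
\psi\colon F^{e'}_*R\to R,\qquad\psi(b)=c^N .
$$
Next, $\bigoplus_mH^0(X,\mathfrak a^m\mathcal O_X)$ is a finite module over $\bigoplus_m\mathfrak a^m$ [EGA, 3.3.2]. Suppose it is generated in degrees at most $l$. Since $H^0(X,\mathcal O_X)=R$, we get
$$
H^0\bigl(X,\mathcal O_X(-(m+l)Z)\bigr)\subseteq\mathfrak a^m\qquad\text{for all }m\ge0. \tag{6}
$$

By (H2), $\Omega^n_D=\omega_X(-\lfloor\Delta\rfloor)$, so $H^0(X,\Omega^n_D)=J\eta$. Apply Proposition 2 to $D,pD,p^2D,\dots$ in turn. For every $q=p^e$ we obtain
$$
u\eta=C^e(\theta_e)\quad\text{with}\quad\theta_e\in H^0(X,\Omega^n_{qD}).
$$
Write $\theta_e=g\,h^{\lceil q/r\rceil}\eta$ with $g\in K$. From $\operatorname{div}_X\theta_e\ge qD-E$ and $D\geq\Delta+\varepsilon E$ we get
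$$
\operatorname{div}_Xg\ \ge\ tqZ+q\varepsilon E-(E+K_X+\operatorname{div}_Xh).
$$
For $q\gg0$, the term $q\varepsilon E$ exceeds any fixed divisor supported on $E$. Hence
$$
\operatorname{div}_Xg\ \ge\ (\lceil tq\rceil+l)Z+N\operatorname{div}_Xc .
$$
By (6), $g=c^Na$ with $a\in\mathfrak a^{\lceil tq\rceil}$.

Now define
$$
\varphi(y)=C^e\bigl(y\,h^{\lceil q/r\rceil}\eta\bigr)/\eta .
$$
This is an $R$-linear map $F^e_*R\to R$. Indeed, at a codimension one point of $Y$, let $w$ be a local equation of $K_Y$. For $y\in R$, the form $y\,h^{\lceil q/r\rceil}\eta$ is $w^q$ times a regular form. Its image under $C^e$ is $w$ times a regular form, hence a regular multiple of $\eta$. Since $R$ is normal, $\varphi(y)\in R$.

Put $q'=p^{e'}$ and $\chi=\varphi\circ F^e_*\psi\colon F^{e+e'}_*R\to R$. Then
$$
\chi(ba^{q'})=\varphi(c^Na)=\varphi(g)=u .
$$
On the other hand, $a^{q'}\in\mathfrak a^{\lceil tqq'\rceil}$, so $ba^{q'}\otimes z=0$ for $q\gg0$ by (1). Localizing $\chi$ and applying $\chi\otimes\mathrm{id}$ gives $uz=0$. ∎

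## 4. One relation gives the reverse inclusion

This section holds in every positive characteristic.

**Proposition 4.** *Assume (H1) in characteristic $p>0$. There are a finitely generated $R$-module $V$ and an element $v\in0^{*\mathfrak a^t}_V$ with $\operatorname{Ann}v\subseteq J$. Consequently $\tau((\mathfrak aR')^t)\subseteq JR'$ for every localization $R'$ of $R$.*

The idea of detecting singularities by maps out of the derived global sections of a resolution comes from Kovács [Ko]. For multiplier ideals in characteristic zero it appears in [McD] and [EMRS].

*Proof.* For $m\ge0$, put $L_m=\mathcal O_X(\lfloor mf^*K_Y\rfloor)$ and
$$
\omega^{(m)}=H^0(X,L_m)=\{w\in K: w^rh^m\in R\}=H^0(Y,\mathcal O_Y(mK_Y)).
$$
Multiplication by $\eta$ identifies $\omega=\omega^{(1)}$ with the canonical module of $R$.

Let $L=\mathcal O_X(\lfloor\Delta\rfloor)$. Represent $\mathbf R\Gamma(X,L)$ by a bounded above complex $P^\bullet$ of finite free $R$-modules, and set
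$$
Q=\operatorname{coker}(P^{-1}\to P^0).
$$
Then $\omega\subseteq H^0(X,L)\subseteq Q$. For an $R$-module $T$, a chain map $P^\bullet\to T$ is the same thing as a linear map $Q\to T$. So a linear map $\omega\to T$ extends to $Q$ if and only if it is induced by a morphism $\mathbf R\Gamma(X,L)\to T$ in the derived category of $R$.

**Step 1: two properties of $Q$.**

*(a) There is a nonzero $b\in R$ such that, for all $q$ and all $a\in\mathfrak a^{\lceil tq\rceil}$, the map $\omega\to F^e_*\omega^{(q)}$, $w\mapsto baw^q$, extends to $Q$.*

Since $f$ is birational, the natural map $\omega^{(m)}\to\mathbf R\Gamma(X,L_m)$ becomes an isomorphism after tensoring with $K$. In the derived category, Hom between bounded complexes with finitely generated cohomology commutes with localization. Clearing the denominator of the inverse therefore gives a morphism
$$
\rho_m\colon\mathbf R\Gamma(X,L_m)\to\omega^{(m)}
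$$
that is multiplication by some nonzero $b\in R$ on $H^0$. Since $L_{m+r}\cong L_m$, one $b$ serves for all $m$.

As $\operatorname{div}_Xa\ge tqZ$, the rule $w\mapsto aw^q$ defines a map of sheaves $L\to F^e_*L_q$. The composite
$$
\mathbf R\Gamma(X,L)\longrightarrow F^e_*\mathbf R\Gamma(X,L_q)\xrightarrow{\ F^e_*\rho_q\ }F^e_*\omega^{(q)}
$$
proves (a).

*(b) If $u\in R$ and the multiplication map $u\colon\omega\to\omega$ extends to $Q$, then $u\in J$.*

Let $\omega_Y^\bullet$ be the dualizing complex, whose lowest cohomology is $\omega$, in degree $-n$. The extension gives a morphism $\mathbf R\Gamma(X,L)\to\omega\to\omega_Y^\bullet[-n]$. Grothendieck duality [RD] says that
$$
\operatorname{Hom}(\mathbf Rf_*L,\omega_Y^\bullet[-n])=\operatorname{Hom}_X(L,\omega_X),
$$
compatibly with restriction to open subsets of $Y$. We thus get a map $\mathcal O_X(\lfloor\Delta\rfloor)\to\mathcal O_X(K_X)$. It is multiplication by $u$ where $f$ is an isomorphism, and hence everywhere. This means that $u\in J$.

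**Step 2: removing the twist by $\omega$.** Let $M=\operatorname{Hom}_R(\omega,Q)$, and let $z\in M$ be the inclusion.

*(a′) For all $q$ and all $a\in\mathfrak a^{\lceil tq\rceil}$, some linear map $M\to F^e_*R$ sends $z$ to $ba$.*

The linear maps $\omega\to F^e_*\omega^{(q)}$ are exactly the maps $w\mapsto yw^q$ with $y\in R$. To see this, tensor with $K$ and then check at the primes of height one. So $\operatorname{Hom}_R(\omega,F^e_*\omega^{(q)})=F^e_*R$. Now apply $\operatorname{Hom}_R(\omega,-)$ to the extension given by (a).

*(b′) Every linear map $\mu\colon M\to R$ has $\mu(z)\in J$.*

For $x\in Q$ and $\nu\in\omega^*=\operatorname{Hom}_R(\omega,R)$, let $\nu x\in M$ be the map $w\mapsto\nu(w)x$. Define
$$
Q\to\omega^{**}=\omega,\qquad x\mapsto\bigl(\nu\mapsto\mu(\nu x)\bigr).
$$
If $x\in\omega$, then $\nu x=\nu(x)z$, because $\omega$ is torsion-free of rank one. So this map restricts on $\omega$ to multiplication by $\mu(z)$, and (b) applies.

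**Step 3: transposing.** Choose a presentation of $M$ with generators $m_1,\dots,m_s$ and relations $\sum_jc_{ij}m_j=0$ for $1\le i\le s'$. Write $z=\sum_jz_jm_j$. Let $V$ be the cokernel of
$$
R^s\to R^{s'}\oplus R,\qquad(y_j)\mapsto\Bigl(\bigl(\textstyle\sum_jc_{ij}y_j\bigr)_i,\ \sum_jz_jy_j\Bigr),
$$
and let $v\in V$ be the class of $(0,1)$. For any $R$-module $T$ and any $y\in T$, right exactness of the tensor product gives
$$
y\otimes v=0\text{ in }T\otimes_RV\iff\text{some linear map }M\to T\text{ sends }z\text{ to }y .
$$
Taking $T=F^e_*R$, statement (a′) gives $v\in0^{*\mathfrak a^t}_V$. Taking $T=R$, statement (b′) gives $\operatorname{Ann}v\subseteq J$.

Finally, the relations (1) for $v$ persist over $R'$, and the annihilator of $v$ commutes with localization. This gives the last assertion. ∎

## 5. Proof of Theorem 1

**Choices in characteristic zero.** The given local ring is a localization of a normal domain of finite type over $k$ on which a multiple of the canonical divisor is principal. We now call this domain $R$, and extend $\mathfrak a$ to an ideal of it. It suffices to prove the formula for every localization of the reductions of $R$.

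Let $\eta$ be a nonzero section of the canonical module. Then $K_Y=\operatorname{div}_Y\eta$ is effective, so $rK_Y=\operatorname{div}_Yh$ for some $r\geq1$ and $h\in R$. Choose a nonzero $c\in\mathfrak a$ such that $R_c$ is regular and $h$ is a unit in $R_c$.

We are free to choose the log resolution. Indeed, in characteristic zero the multiplier ideal $J$ does not depend on it. By generic base change, for any fixed resolution the formation of $J$ commutes with reduction over a dense open subset of $\operatorname{Spec}A$; see [MuS, §§2.2 and 3.2].

By Hironaka's theorem, there is a log resolution $f\colon X\to Y$ of $c\mathfrak a$ that is a composite of blow-ups with centres over $V(c)$. Let $E$ be the support of $\operatorname{div}_Xc$. It contains the supports of $Z$, $K_X$ and $\operatorname{div}_Xh$.

Some combination of the exceptional divisors of these blow-ups is $f$-ample, hence ample, since $Y$ is affine. Subtracting a large multiple of $\operatorname{div}_Xc$, we get an ample divisor $-G$ supported on $E$ with $G\ge E$. Put
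$$
D=f^*K_Y+t'Z+\varepsilon G,
$$
where $t'\ge t$ and $\varepsilon>0$ are rational, and $t'-t$ and $\varepsilon$ are small. Then (H1) and (H2) hold. Moreover $-D$ is ample, because $rf^*K_Y$ is principal and $\mathcal O_X(-Z)$ is globally generated.

**Spreading out.** Spread these data out over a finitely generated $\mathbb Z$-algebra $A\subset k$. By the standard results recalled in [MuS, §2.2], after inverting an element of $A$ we may assume the following.

* $A$ is smooth over $\mathbb Z$.
* $X_A$ is smooth over $A$ and projective over $R_A$. The divisor $E_A$ has relative simple normal crossings, and $-D_A$ is ample.
* Every closed fibre satisfies (H1) and (H2).

If a fibre of $\operatorname{Spec}R_A$ is disconnected, the last condition and the argument below apply to each connected component separately.

It remains to arrange (H3). The sheaves
$$
\Omega^j_{X_A/A}(\log E_A)(-\lceil mD_A\rceil),\qquad m\ge0,
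$$
are twists of finitely many vector bundles by the powers of one ample line bundle. By Serre vanishing, there is $m_0$ such that they have no higher cohomology for $m\ge m_0$. Their Čech complexes on a finite affine cover are then bounded complexes of flat $A$-modules, exact in positive degrees. Such complexes stay exact in positive degrees after any base change. So the same vanishing holds on every fibre.

Invert in $A$ all primes up to $\max(n,m_0)$. Every residue characteristic $p$ now exceeds $n$, and the vanishing in (H3) holds for all $q\ge p$.

Let $\kappa$ be the residue field of a closed point of $\operatorname{Spec}A$. It is finite, hence perfect. Since $A$ is smooth over $\mathbb Z$, the map $A\to\kappa$ lifts to $A\to W_2(\kappa)$. Base change along this map lifts $(X_\kappa,E_\kappa)$. Thus (H3) holds.

**Conclusion.** For every localization $R'$ of $R_\kappa$, Propositions 3 and 4 give
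$$
JR'\subseteq\tau_{\rm b}((\mathfrak aR')^t)\subseteq\tau((\mathfrak aR')^t)\subseteq JR',
$$
where $J$ is computed on $X_\kappa$. This proves Theorem 1. ∎
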